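\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sharp Sequence Memory Capacity for Multidimensional Inputs\\ in Recurrent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear echo state network can remember more input values than it has nodes, provided that the inputs have low-dimensional structure. Charles, Yin and Rozell proved this for sparse and for low-rank input streams, with network sizes that exceed the information rate by several logarithmic factors. We determine the right size. For $L$ streams of length $N$ with rank $R$ and coherence $\mu$, stable recovery is possible with $M\asymp N(R+\log N)+\mu^2RL$ nodes, and no decoder achieves it with fewer. At this size nuclear norm minimization is exact in the absence of noise, and $O(\log 2R)$ further semidefinite programs recover the input to within an absolute constant times the norm of an adversarial perturbation. For inputs that are $K$-sparse in a basis of bounded coherence, $M\asymp K\log(2K)\log(NL)$ nodes give the restricted isometry property, and there are bases for which this order is necessary.
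\end{abstract}

\section{Introduction}

A recurrent neural network can use past inputs only to the extent that its present state retains them. The number of nodes needed to retain a given stretch of input is therefore a basic quantity in the theory of these networks. The simplest setting in which to study it is the linear echo state network (ESN), whose $M$ nodes are driven by inputs $s[t]\in\R^L$ according to
\begin{equation}\label{eq:dyn}
x[t]=Wx[t-1]+Zs[t],\qquad x[0]=0 .
\end{equation}
The connectivity matrix $W$ and the feed-forward matrix $Z$ are random and are not trained. The short-term memory (STM) problem asks when $s[1],\dots,s[N]$ can be reconstructed from a perturbed copy of $x[N]$.

Arbitrary inputs require $M\ge NL$. Charles, Yin and Rozell~\cite{CYR} showed that structure reduces this number greatly. They obtained the sufficient sizes $K\log^5(NL)$ for incoherent $K$-sparse inputs and $R(N+\mu^2L)\log^3(NL)$ for rank-$R$ inputs of coherence $\mu$. Their low-rank error bound also amplifies the perturbation by a power of the dimensions. It was left open how much of the logarithmic factors, the coherence factor and the amplification belongs to the network, and how much to the analysis.

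The main contribution of this paper is to answer that question for low-rank inputs, up to absolute constants. The network size needed for stable recovery is
\[
M\asymp N(R+\log N)+\mu^2RL .
\]
The multiplicative logarithms disappear, and the amplification can be made an absolute constant by convex programming. The additive term $N\log N$ and the coherence factor are both unavoidable. For sparse inputs we replace $\log^5(NL)$ by $\log(2K)\log(NL)$, and show that this is best possible for general bases of bounded coherence.

\section{Background and Related Work}

\subsection{Short Term Memory in Recurrent Networks}

Early analyses measured memory through the correlation between the state and past inputs, and found capacities at most linear in $M$~\cite{Jaeger,WLS}. Ganguli and Sompolinsky~\cite{GS} showed in an annealed model that sparsity allows longer memories. Charles, Yap and Rozell~\cite{CYapR} proved this for the exact dynamics with one input stream, by viewing the state as a compressed measurement of the input. We take the same view.

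\subsection{Compressed Sensing}

A linear map has the restricted isometry property RIP$(2K,\delta)$ if it preserves the squared norm of every $2K$-sparse vector to within a factor $1\pm\delta$. For $\delta<\sqrt2-1$ this implies stable recovery by $\ell_1$ minimization~\cite{Candes}. For bounded orthonormal systems in dimension $D$, the bound of Rudelson and Vershynin~\cite{RV} was lowered to $K\log^2K\log D$ rows in~\cite{HR,BDJR}. Burstein, Iosevich and Krause~\cite{BIK} recently reached $K\log(2K)\log(2eD/K)$ for finite orthogonal matrices with unimodular entries, by an entropic descent. This matches the lower bound of B{\l}asiok et al.~\cite{BLLMR} for Walsh matrices. The rows produced by an ESN are unbounded, so these results do not apply directly, and truncating the rows costs a further logarithm.

The low-rank problem has the same measurements as compressive multiplexing~\cite{AR} and, in rank one, as blind deconvolution with a short filter~\cite{ARR}. Proofs by dual certificates lose a factor $\log^3$. In our notation the rank-one bound of~\cite{JKS} is $(N\log N+\mu^2L)\log^3M$. The superfluous logarithm in matrix completion has recently been removed~\cite{Yan,Hariri}, but those results concern entrywise sampling.

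Stability has been a separate difficulty. Krahmer and St\"oger~\cite{KS} constructed blind deconvolution problems with feasible points of smaller nuclear norm at distance of order $\epsilon\sqrt{NL/M}$ from the truth, where $\epsilon$ is the noise level. Kostin, Krahmer and St\"oger~\cite{KKS} removed the polynomial dimension factor at the price of an error of order $\sqrt\epsilon$. The optimal rates of~\cite{CFWY} require random noise. For column-wise measurements, the mixed-norm estimator of Lee et al.~\cite{LSJR} has an error that does not vanish with the noise. We know of no earlier efficient decoder for our measurements with error $O(\epsilon)$ under adversarial noise at a near-minimal sample size.

\subsection{STM Capacity for Structured Inputs}

We use the network of~\cite{CYR}. Here $M=2n$, the matrix $W$ is real orthogonal with eigenvalues $e^{\pm i\omega_1},\dots,e^{\pm i\omega_n}$, and $Z$ has independent $N(0,1/M)$ entries and is independent of $W$. Unless stated otherwise, the frequencies $\omega_m$ are independent and uniform on $[0,2\pi)$. Put
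\[
S=[s[N],\dots,s[1]]\in\R^{L\times N},\qquad f(\omega)=(1,e^{i\omega},\dots,e^{i(N-1)\omega})^T .
\]
For an orthonormal basis $\Psi_1,\dots,\Psi_{NL}$ of $\R^{L\times N}$, and for $V\in\R^{N\times R}$ with orthonormal columns, define the coherences
\[
\mu_\Psi=\max_j\sup_\omega\|\Psi_jf(\omega)\|_2,\qquad
\mu(V)^2=R^{-1}\sup_\omega\|V^*f(\omega)\|_2^2 .
\]
The first is at most the blockwise coherence $\mu_S$ of~\cite{CYR}, and the second is their $\mu_L^2$. Their Theorems 2 and 3 give the following for $M\le NL$. The RIP holds with probability $1-\eta$ when
\begin{equation}\label{eq:oldsparse}
M\ge C\delta^{-2}\mu_S^2K\log^5(NL)\log(1/\eta).
\end{equation}
Nuclear norm minimization recovers a fixed rank-$R$ input with high probability when
\begin{equation}\label{eq:oldrank}
M\ge CR(N+\mu_L^2L)\log^3(NL),\qquad\text{with error}\qquad
\|\widehat S-S\|_F\le C\sqrt{\min(N,L)\,NL/M}\;\epsilon .
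\end{equation}

\section{STM for Multi-Input Networks}

In a suitable orthonormal basis, $W$ is a direct sum of plane rotations through the angles $\omega_m$. Identify each plane with $\C$. Since the law of $Z$ is rotation invariant, iterating \eqref{eq:dyn} shows that the perturbed state is
\begin{equation}\label{eq:model}
y=\A(S)+e,\qquad \A(S)_m=n^{-1/2}g_m^*Sf(\omega_m),\qquad \|e\|_2\le\epsilon .
\end{equation}
The $g_m\in\C^L$ are independent standard complex Gaussian vectors, with $\E g_mg_m^*=I$. The perturbation $e$ may depend on the input and on the network.

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. For a scalar or vector function $U$ on the circle, $\|U\|_{L^q}^q=\frac1{2\pi}\int_0^{2\pi}\|U(\omega)\|_2^q\,d\omega$. A \emph{polynomial of degree $<d$} is a combination of $1,e^{i\omega},\dots,e^{i(d-1)\omega}$.

\subsection{Sparse Multiple Inputs}

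\begin{theorem}\label{thm:sparse}
Let $0<\delta,\eta<1$ and $1\le K\le NL$. If
\[
M\ge C\,\frac{\log(2/\delta)}{\delta^2}\,\mu_\Psi^2K\,\log\frac{2\mu_\Psi^2K}{\delta}\,\log\frac{2NL}{\delta\eta},
\]
then with probability at least $1-\eta$ the map $\alpha\mapsto\A(\sum_j\alpha_j\Psi_j)$ on $\R^{NL}$ satisfies RIP$(2K,\delta)$.
\end{theorem}

This improves \eqref{eq:oldsparse} throughout its range. For fixed $\delta$, $\eta$ and $\mu_\Psi$ the condition is $M\ge CK\log(2K)\log(2NL)$. The proof, in Appendix~\ref{app:sparse}, uses the entropic descent of~\cite{BIK}. Those authors prove their bound with the factor $\delta^{-5}$ and remark that $\delta^{-2}\log(2/\delta)$ is attainable in their setting. What is new here is the treatment of unbounded rows at no logarithmic cost. Both remaining logarithms are needed.

\begin{proposition}\label{prop:sparselow}
Let $L=1$. For all large $N$ there is an orthonormal basis with $\mu_\Psi\le4$ and the following property. If $K$ is a power of two with $\log^{12}N\le K\le N^{1/50}$, and $M\le cK\log K\log N$, then with probability $1-o(1)$ some $K$-sparse unit vector $\alpha$ has $\|\A(\sum_j\alpha_j\Psi_j)\|_2=o(1)$ as $N\to\infty$.
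\end{proposition}

\subsection{Low Rank Multiple Inputs}

Let $R\le\min(N,L)$. Denote by $\Sc(R,\mu)$ the set of matrices $Q\Sigma V^*$, where $Q\in\R^{L\times R}$ and $V\in\R^{N\times R}$ have orthonormal columns, $\mu(V)\le\mu$, and $\Sigma\in\R^{R\times R}$ is arbitrary. Our decoder starts from the usual estimate
\begin{equation}\label{eq:nuc}
\widehat S_0\in\arg\min\{\|X\|_*:\ \|y-\A(X)\|_2\le\epsilon\}.
\end{equation}
Put $\theta_j=\pi j/N$ for $1\le j\le2N$. Given $\widehat S_k$, let $\widehat S_{k+1}$ be the $X$-component of any solution of the semidefinite program
\begin{equation}\label{eq:refine}
\begin{gathered}
\min_{X,\,T,\,\Delta\succeq0}\ \tr\Delta\quad\text{subject to}\quad
\|y-\A(X)\|_2\le\epsilon,\quad
\begin{pmatrix}2\widehat S_k\widehat S_k^*+\Delta&X\\X^*&T\end{pmatrix}\succeq0,\\
\tr T\le R,\qquad f(\theta_j)^*Tf(\theta_j)\le\mu^2R\quad(1\le j\le2N).
\end{gathered}
\end{equation}
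This program looks for an incoherent explanation of the state that adds as little as possible to the current column space. Its factorization is that of the mixed norm of~\cite{LSJR}, recentered at the current estimate.

Call the frequencies \emph{spread} if, when the circle is cut into $32N$ equal arcs, each arc contains between $n/(64N)$ and $n/(16N)$ of $\omega_1,\dots,\omega_n$.

\begin{theorem}\label{thm:rank}
Fix $Q\in\R^{L\times R}$ with orthonormal columns, $\mu\ge1$ and $0<\eta<1$. Let the frequencies be independent and uniform, or let them be any fixed spread frequencies. If
\begin{equation}\label{eq:size}
M\ge C\big[N\big(R+\log(2N/\eta)\big)+\mu^2RL\big],
\end{equation}
then with probability at least $1-\eta$ the following holds simultaneously for all $S=Q\Sigma V^*$ with $\mu(V)\le\mu$, all $\epsilon\ge0$ and all $\|e\|_2\le\epsilon$.
\begin{enumerate}
\item[(a)] Every solution of \eqref{eq:nuc} satisfies
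\[
\|(\widehat S_0-S)f\|_{L^1}\le C\epsilon,\qquad
\|\widehat S_0-S\|_F\le C\big(1+\sqrt{RNL/M}\big)\epsilon .
\]
\item[(b)] For every $k\ge\log_2(2R)$, we have $\|\widehat S_k-S\|_F\le C\epsilon$.
\end{enumerate}
\end{theorem}

The decoder does not know $Q$, and there is no assumption on the singular values of $S$ or on the noise level. Part (a) removes the factor $\log^3(NL)$ from \eqref{eq:oldrank} and improves the error there by a factor $\sqrt{\min(N,L)/R}$. The columns of a matrix $H$ are the Fourier coefficients of $Hf$, so (a) also recovers each single input $s[t]$ to within $C\epsilon$. Part (b) removes the dimension factor altogether.

The proof, in Appendix~\ref{app:rank}, uses no dual certificate. It rests on one weighted $L^1$ inequality, whose weight is chosen by the Fej\'er--Riesz theorem. It is equally valid for complex $Q$, $\Sigma$ and $V$, with \eqref{eq:nuc} and \eqref{eq:refine} solved over $\C$. Equally spaced frequencies and $R=1$ then give blind deconvolution with a short filter from $O(N\log(2N)+\mu^2L)$ samples, with error $O(\epsilon)$ after one refinement.

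One might hope to reach the number of degrees of freedom, $R(N+L)$, by changing the decoder or the connectivity. This is impossible.

\begin{theorem}\label{thm:lower}
Let $1<\mu^2\le N/R$ and $\Gamma\ge1$. Let $W\in SO(M)$ have any distribution, and let $Z$ be Gaussian as above. Suppose that a Borel function of $(W,Z,y,\epsilon)$ has the following property: for each $S\in\Sc(R,\mu)$ and each $\epsilon>0$, with probability at least $9/10$ it recovers $S$ to within $\Gamma\epsilon$ in Frobenius norm for all $\|e\|_2\le\epsilon$. Then
\[
M\ge\frac{c}{\Gamma^2\log(2\Gamma)}\big[N(R+\log N)+\mu^2RL\big].
\]
\end{theorem}

Theorems~\ref{thm:rank} and~\ref{thm:lower} match in all four parameters $N$, $L$, $R$ and $\mu$. The proof in Appendix~\ref{app:lower} gives two further facts. The terms $RN$ and $\mu^2RL$ are necessary even for designed feed-forward weights with $\E\|Z\|_F^2\le L$. Also, $Q$ must be fixed in advance, since a guarantee for all column spaces at once requires $M\ge cNL/\Gamma^2$.

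\section{Conclusions}

A random linear ESN with $M$ nodes stably stores on the order of $M/(\mu^2R)$ streams of rank $R$ for on the order of $M/(R+\log M)$ time steps. No orthogonal connectivity driven by Gaussian weights does better, and semidefinite programming attains this capacity. For sparse inputs, the size $K\log K\log(NL)$ is sufficient and, over bases of bounded coherence, cannot be lowered.

Some questions remain. Theorem~\ref{thm:lower} concerns stable recovery, and we have not determined the noiseless threshold of \eqref{eq:nuc}. We do not know whether the factor $\sqrt{RNL/M}$ in part (a) is attained by an actual minimizer. Proposition~\ref{prop:sparselow} uses a special basis, so $\log K$ may be removable for the canonical one, and we do not claim that Theorem~\ref{thm:sparse} is sharp in $\delta$ or $\mu_\Psi$.

\appendix
\section{Appendix}

We use the following standard results. The probabilistic ones are in~\cite{LT,Vershynin} and the analytic ones in~\cite{Zygmund}.
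\begin{itemize}
\item Symmetrization, and the contraction inequality $\E\sup_t\sum_m\varepsilon_m|t_m|\le\E\sup_t\sum_m\varepsilon_mt_m$ for independent signs $\varepsilon_m$.
\item Sudakov--Fernique: of two centered Gaussian processes, one whose increments all have larger variance has the larger expected supremum.
\item An $\ell$-Lipschitz function of independent standard complex Gaussians exceeds its mean by $u$ with probability at most $e^{-u^2/\ell^2}$. An $L\times s$ matrix of such variables has expected operator norm at most $2\sqrt{L+s}$.
\item Bernstein: $\|U'\|_{L^q}\le d\|U\|_{L^q}$ if $U$ has frequencies in $[-d,d]$. This holds for vector-valued $U$, since $U'$ is the convolution of $U$ with a measure of total variation $d$.
\item Fej\'er--Riesz: for every matrix $G$ with $N$ columns there is a scalar polynomial $p$ of degree $<N$ with $|p(\omega)|=\|Gf(\omega)\|_2$. In particular $\|p\|_{L^2}=\|G\|_F$.
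\end{itemize}

\subsection{RIP for Sparse Inputs}\label{app:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $D=NL$ and $a_j=\sqrt2\,\mu_\Psi^{-1}\re(g^*\Psi_jf(\omega))$, where $(g,\omega)$ has the law of $(g_m,\omega_m)$. Given $\omega$, the vector $a$ is centered Gaussian with coordinate variances at most one. Moreover $\E\ip a\alpha^2=\|\alpha\|_2^2/\mu_\Psi^2$. Imaginary parts give a vector with the same law, and $\mu_\Psi^{-2}\|\A(\sum_j\alpha_j\Psi_j)\|_2^2$ is the average of the two empirical second moments.

Apply Lemma~\ref{lem:descent} to each, with $\rho=\delta/(2K\mu_\Psi^2)$ and failure probability $\eta/2$. A $2K$-sparse $\alpha$ with $\|\alpha\|_2^2=1/(2K)$ has $\|\alpha\|_1\le1$ and $\rho=\delta\,\E\ip a\alpha^2$. For small $\delta$ the lemma therefore gives relative error $C\delta$. Replace $\delta$ by $c\delta$, and note that $K\mu_\Psi^2\le D^2$.
\end{proof}

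\begin{lemma}\label{lem:descent}
Let $a\in\R^D$ be, conditionally on a variable $\omega$, centered Gaussian with coordinate variances at most one. Let $P$ denote integration against its law, and $P_n$ the average over $n$ independent copies. Let $0<\rho\le\delta\le1/2$, $0<\eta<1$ and
\[
n\ge\frac{\log(2/\delta)}{\delta\rho}\,\log\frac1\rho\,\log\frac D{\rho\eta}.
\]
With probability at least $1-\eta$, every $\alpha$ with $\|\alpha\|_1\le1$ satisfies
\[
|(P_n-P)\ip a\alpha^2|\le C\delta\,(P_n+P)\ip a\alpha^2+C\rho .
\]
\end{lemma}

The proof occupies the next five subsections.

\subsubsection{Truncation}

Put $b^2=16\log(1/\rho)$, $\bar a_j=a_j1\{|a_j|\le b\}$ and $a'=a-\bar a$. Since $\E[e^{a_j^2/4}\mid\omega]\le\sqrt2$, we have $\E e^{(a_j')^2/8}\le1+\sqrt2\rho^2$. By Chernoff's bound, with probability at least $1-\eta/2$,
\[
\max_j\,(P_n+P)(a_j')^2\le C\big(\rho^2+n^{-1}\log(2D/\eta)\big)\le C\delta\rho .
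\]
By convexity the same bound holds for $(P_n+P)\ip{a'}\alpha^2$. Write $z=|\ip{\bar a}\alpha|$. Then
\[
|\ip a\alpha^2-z^2|\le\delta\ip a\alpha^2+(1+\delta^{-1})\ip{a'}\alpha^2,
\]
so it suffices to bound $(P_n-P)z^2$.

The event $|a_j|>b$ has conditional probability at most $2\rho^8$, so $\E[(a_j')^8\mid\omega]\le C\rho^4$ by Cauchy--Schwarz. Hence
\begin{equation}\label{eq:eighth}
\E[z^8\mid\omega]\le C\sigma^8,\qquad\text{where}\quad \sigma^2=\E[\ip a\alpha^2\mid\omega]+\rho .
\end{equation}

\subsubsection{Descent}

For a probability distribution $q$ on the $2D$ signed coordinate vectors, let $\alpha_q$ be its mean and put
\[
\lambda_q(a)=1+\log\E_{v\sim q}\exp(\ip{\bar a}v^2/4).
\]
Then $1\le\lambda_q\le b^2$, and $\E[e^{\lambda_q}\mid\omega]\le e\sqrt2$ for each fixed $q$. Jensen's inequality gives $\E_{v\sim q}\exp(\ip{\bar a}v^2/(4\lambda_q))\le e$. The usual sub-Gaussian estimate then yields an absolute constant $C_0$ with
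\[
\log\E_{v\sim q}e^{s\ip{\bar a}{v-\alpha_q}}\le C_0s^2\lambda_q(a)\qquad(s\in\R).
\]

Write $\alpha=\alpha_{q^*}$ for some distribution $q^*$. Say that a row $a$ is a \emph{$t$-violator} for $q$ if $|\ip{\bar a}{\alpha-\alpha_q}|>t\sqrt{\lambda_q(a)}$. Given such a row, tilt $q$ to $q'(v)\propto q(v)e^{s\ip{\bar a}v}$, where $s=\pm t/(2C_0\sqrt{\lambda_q(a)})$ has the sign of $\ip{\bar a}{\alpha-\alpha_q}$. The relative entropy drops:
\begin{equation}\label{eq:drop}
\mathrm{KL}(q^*\|q)-\mathrm{KL}(q^*\|q')
=s\ip{\bar a}{\alpha-\alpha_q}-\log\E_{v\sim q}e^{s\ip{\bar a}{v-\alpha_q}}\ge\frac{t^2}{4C_0}.
\end{equation}

Let $t_k=2^{-k}b$, let $k_1$ be the first index with $t_{k_1}\le\rho/b$, and put $B=\lceil k_1b^4\rho^{-3}\rceil$. Both $k_1$ and $\log B$ are at most $C\log(1/\rho)$. Introduce an infinite random \emph{tape}, independent of the sample and divided into blocks of $B$ entries. Each entry is independently, with equal probabilities, either a uniform index pointing to a sample row or a fresh copy of $a$. Given the sample, the tape thus supplies independent rows with law $(P_n+P)/2$.

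Start with the uniform distribution $q_0$. It has no $t_0$-violators, and $\mathrm{KL}(q^*\|q_0)\le\log(2D)$. For $k=1,\dots,k_1$ in turn, do the following. While the $t_k$-violators of the current distribution have $(P_n+P)/2$-measure greater than $1/B$, read the next block and tilt by its first violator, if it has one. Call the resulting distribution $q_k$, and let $s_k$ be the number of blocks read at this level.

Each block read contains a violator with conditional probability at least $1/2$. By \eqref{eq:drop}, the expectation of $\sum_ks_kt_k^2$ over the tape is at most $8C_0\log(2D)$.

Record each block by one symbol, giving the position and sign of the violator or stating that there was none. Record the end of a level by a separator. The alphabet has $2B+2$ symbols. The word $u_k$ recorded through level $k$ has length $|u_k|=k+s_1+\dots+s_k$. By Markov's inequality, for every sample and every $\alpha$, at least half of the tapes satisfy
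\begin{equation}\label{eq:budget}
\sum_kt_k^2|u_k|\le C(b^2+\log D).
\end{equation}
Given the tape, any word ending in its $k$th separator can be replayed without knowledge of $\alpha$. It determines $q_0,\dots,q_k$ from at most $|u_k|$ sample rows, whose indices depend only on the word and the tape.

\subsubsection{Telescoping}

Define the following functions of a row:
\[
r_k=t_k\sqrt{\lambda_{q_k}},\qquad h_k=\max_{l\le k}\big(|\ip{\bar a}{\alpha_{q_l}}|-r_l\big)_+,
\]
\[
\xi_k=\min\{h_k^2-h_{k-1}^2,\ 8r_{k-1}^2/\delta\}\cdot1\{h_l\le r_l/\delta\text{ for all }l<k\}\qquad(k\ge1).
\]
We have $h_0=0$, $\xi_k\ge0$ and $\sum_k\xi_k\le b^2$. Each $\xi_k$ is determined by $q_0,\dots,q_k$.

Call a row \emph{accurate} if there is no $k$ such that it is a $t_k$-violator for $q_k$. The other rows have $(P_n+P)$-measure at most $2k_1/B$. An accurate row satisfies $h_k\le z\le h_k+2r_k$ for every $k$. If the indicator in $\xi_k$ equals one, then $z\le2r_{k-1}/\delta$, and so
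\begin{equation}\label{eq:xi}
\xi_k=h_k^2-h_{k-1}^2\le\min\{z^2,\ 4zr_{k-1},\ 8r_{k-1}^2/\delta\}.
\end{equation}
Thus $\sum_k\xi_k=h_\kappa^2$, where $\kappa$ is the first index with $h_\kappa>r_\kappa/\delta$, or $\kappa=k_1$ if there is none. In the first case $z^2-h_\kappa^2\le4zr_\kappa\le4\delta z^2$. In the second, $z^2-h_\kappa^2\le8r_{k_1}^2/\delta\le8\rho$. On inaccurate rows the difference $|z^2-\sum_k\xi_k|$ is at most $b^2$. Therefore
\begin{equation}\label{eq:tele}
(P_n+P)\Big|z^2-\sum_k\xi_k\Big|\le4\delta(P_n+P)z^2+C\rho .
\end{equation}

\subsubsection{Tail Bound}

Put $\beta=\delta/(64\log(2/\delta))$ and $\beta_k=\beta/t_{k-1}^2$, so that $\beta_k\xi_k\le\lambda_{q_{k-1}}/8$. Let $v_k=\beta_kP(\xi_k^2e^{\beta_k\xi_k})$. Since $e^y\le1+y+y^2e^{|y|}$,
\[
Pe^{\pm\beta_k(\xi_k-P\xi_k)}\le e^{\beta_kv_k}.
\]
Fix the tape and a word $u$ ending in its $k$th separator. Condition on the sample rows that $u$ uses. The remaining rows are independent of $\xi_k$, so except with probability $2e^{-w}$ the sum of $\xi_k-P\xi_k$ over them has modulus at most $nv_k+w/\beta_k$. Each used row contributes at most $8t_{k-1}^2b^2/\delta$.

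Take $w=|u|\log(4B+4)+\log(16/\eta)$. The failure probabilities sum over all words to at most $\eta/8$. Hence, with probability at least $1-\eta/2$ over the sample, the bounds hold for all words on at least three quarters of the tapes. For such a sample, every $\alpha$ admits a tape on which these bounds and \eqref{eq:budget} both hold. For that tape,
\begin{equation}\label{eq:tail}
\Big|(P_n-P)\sum_k\xi_k\Big|\le\sum_kv_k+\frac{C}{n\beta}\log\frac1\rho\,\log\frac D{\rho\eta}\le\sum_kv_k+C\rho .
\end{equation}

\subsubsection{Variance}

Inaccurate rows contribute at most $(2k_1/B)\,b^4e^{b^2/8}\le2\rho$ to $\sum_kv_k$. On accurate rows, with $t=t_{k-1}$ and $\lambda=\lambda_{q_{k-1}}$, inequality \eqref{eq:xi} gives
\[
\beta_k\xi_k^2e^{\beta_k\xi_k}\le64\beta\,\lambda^2e^{\lambda/8}\min\{z^4/t^2,\ z^2,\ t^2/\delta^2\}.
\]
By Cauchy--Schwarz, \eqref{eq:eighth} and the bound on $\E[e^\lambda\mid\omega]$, the conditional expectation of the right side given $\omega$ is at most $C\beta\min\{\sigma^4/t^2,\sigma^2,t^2/\delta^2\}$. Summing over dyadic $t$ gives $C\beta\sigma^2\log(2/\delta)$. Hence
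\[
\sum_kv_k\le C\delta P\ip a\alpha^2+C\rho .
\]
Together with \eqref{eq:tele}, \eqref{eq:tail} and the truncation step, this proves Lemma~\ref{lem:descent}.\qed

\subsection{Proof of Low-rank Recovery}\label{app:rank}

Under \eqref{eq:size}, independent uniform frequencies are spread with probability at least $1-\eta/2$, by Chernoff's bound and a union bound over the arcs. We therefore fix spread frequencies. Let $\Pi=I-QQ^*$. For a matrix $X$ with $N$ columns and a scalar polynomial $p$ of degree $<N$, put
\[
\widetilde X=(2N)^{-1/2}[Xf(\theta_1),\dots,Xf(\theta_{2N})],\qquad
\Lambda_p=\operatorname{diag}(p(\theta_1),\dots,p(\theta_{2N})).
\]
Then $\widetilde X$ and $X$ have the same nonzero singular values, and $\|\Lambda_p\|_F^2=2N\|p\|_{L^2}^2$. The theorem follows from one inequality, proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
If the frequencies are spread and $M\ge CN(R+\log(2N/\eta))$, then with probability at least $1-\eta/2$, all $H\in\C^{L\times N}$ and all scalar polynomials $p$ of degree $<N$ satisfy
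\begin{equation}\label{eq:key}
\|p\,Hf\|_{L^1}\le C_1\Big[\|p\|_{L^2}\|\A(H)\|_2+\sqrt{\tfrac LM}\,\|\Pi\widetilde H\Lambda_p\|_*+\sqrt{\tfrac NM}\,\|p\|_{L^2}\|\Pi H\|_*\Big],
\end{equation}
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Assume \eqref{eq:key}. Put $\tau=\sqrt{\mu^2RL/M}+\sqrt{RN/M}$, and choose the constant in \eqref{eq:size} so that $C_1\tau\le1/4$. Write $H_k=\widehat S_k-S$. Feasibility gives $\|\A(H_k)\|_2\le2\epsilon$ for every $k$.

\emph{Part (a).} Let $H=H_0$. The nuclear norm of a block matrix is at least the sum of the nuclear norms of its diagonal blocks. Thus
\[
\|S\|_*\ge\|S+H\|_*\ge\|S\|_*-\|HV\|_*+\|\Pi H(I-VV^*)\|_*,
\]
which gives $\|\Pi H\|_*\le2\|HV\|_*$.

Choose $p$ with $|p|=\|V^*f\|_2$, so that $\|p\|_{L^2}=\sqrt R$ and $\|\Lambda_p\|\le\mu\sqrt R$. The identity $HV=\frac1{2\pi}\int_0^{2\pi}Hf\,(V^*f)^*\,d\omega$ and \eqref{eq:key} give
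\[
\|HV\|_*\le\|p\,Hf\|_{L^1}\le2C_1\sqrt R\,\epsilon+C_1\tau\|\Pi H\|_*\le2C_1\sqrt R\,\epsilon+\tfrac12\|HV\|_* .
\]
Therefore
\begin{equation}\label{eq:first}
\|HV\|_*\le4C_1\sqrt R\,\epsilon,\qquad\|\Pi H\|_*\le8C_1\sqrt R\,\epsilon .
\end{equation}
Taking $p=1$ in \eqref{eq:key} now gives $\|Hf\|_{L^1}\le4C_1\epsilon$.

Next choose $p$ with $|p|=\|Hf\|_2$. Then $\|p\,Hf\|_{L^1}=\|H\|_F^2$, $\|p\|_{L^2}=\|H\|_F$ and $\|\Lambda_p\|\le\sqrt N\|H\|_F$. Inequality \eqref{eq:key} becomes
\[
\|H\|_F\le2C_1\epsilon+2C_1\sqrt{NL/M}\,\|\Pi H\|_* ,
\]
and \eqref{eq:first} completes part (a).

\emph{Part (b).} Put $d_k=\max\{\|\Pi H_k\|_F,\|H_kV\|_F\}\le\|H_k\|_F$. The point
\[
X=S,\qquad T=VV^*,\qquad\Delta=2(H_kV)(H_kV)^*
\]
is feasible for \eqref{eq:refine}. Indeed, the block matrix with blocks $SS^*,S,S^*,VV^*$ is the product of $\binom{SV}{V}$ with its adjoint, and $SV=\widehat S_kV-H_kV$ implies $SS^*\preceq2\widehat S_k\widehat S_k^*+\Delta$. So any solution has $\tr\Delta\le2d_k^2$.

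Factor the block matrix of a solution as the product of $\binom{B}{G^*}$ with its adjoint. Then $\widehat S_{k+1}=BG$, $BB^*=2\widehat S_k\widehat S_k^*+\Delta$ and $G^*G=T$. Since $\Pi S=0$,
\[
\Pi H_{k+1}=\Pi BG,\qquad\|\Pi B\|_F^2\le2\|\Pi H_k\|_F^2+\tr\Delta\le4d_k^2 .
\]
The constraints on $T$ give $\|G\|_F\le\sqrt R$ and $\|\widetilde G\Lambda_p\|_F\le\mu\sqrt R\,\|p\|_{L^2}$ for every $p$. The nuclear norm of a product is at most the product of the Frobenius norms, so
\[
\|\Pi H_{k+1}\|_*\le2\sqrt R\,d_k,\qquad
\|\Pi\widetilde H_{k+1}\Lambda_p\|_*\le2\mu\sqrt R\,d_k\|p\|_{L^2}.
\]
Apply \eqref{eq:key} with $|p|=\|H_{k+1}f\|_2$ to obtain
\[
\|H_{k+1}\|_F\le2C_1\epsilon+2C_1\tau d_k\le2C_1\epsilon+d_k/2 .
\]
By \eqref{eq:first}, $d_0\le8C_1\sqrt R\,\epsilon$. Hence $\|H_k\|_F\le4C_1\epsilon+2^{-k}d_0\le8C_1\epsilon$ once $2^k\ge2R$.
\end{proof}

\subsubsection{Sampling of Polynomials}

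The first lemma is a form of the Marcinkiewicz--Zygmund inequality.

\begin{lemma}\label{lem:MZ}
Let the frequencies be spread, and let $U$ be a vector-valued polynomial of degree $<2N$. For $q=1,2$,
\[
\tfrac14\|U\|_{L^q}^q\le\frac1n\sum_m\|U(\omega_m)\|_2^q\le3\|U\|_{L^q}^q,
\qquad\text{and}\qquad
\frac1{2N}\sum_j\|U(\theta_j)\|_2\le5\|U\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $\phi=\|U\|_2^q$, with mean $\bar\phi$. Bernstein's inequality for $e^{-iN\omega}U$ and H\"older's inequality give $\int_0^{2\pi}|\phi'|\le2\pi qN\bar\phi$. The average oscillation of $\phi$ over $J$ equal arcs is therefore at most $2\pi qN\bar\phi/J$.

For $J=32N$ this is at most $\bar\phi/2$, and each arc contains a fraction between $1/(2J)$ and $2/J$ of the frequencies. This gives the first claim. For the second, take $J=2N$ and $q=1$.
\end{proof}

\subsubsection{A Gaussian Bound with Adaptive Column Weights}

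In Lemma~\ref{lem:key} the weight $p$ may depend on the network. The next lemma controls this dependence. We write $Y_j$ for the $j$th column of $Y$.

\begin{lemma}\label{lem:gauss}
Let $D\ge2$, and let $E\in\C^{L\times D}$ have independent standard complex Gaussian entries. Let $\mathcal Y$ be the set of products $Y=X\Lambda$, with $\Lambda$ diagonal, for which
\[
\sqrt L\,\|Y\|_*+\|\Lambda\|_F\|X\|_*+\sqrt{\log D}\,\sum_j\|Y_j\|_2\le1 .
\]
Then $\E\sup_{Y\in\mathcal Y}\re\ip EY\le C$.
\end{lemma}

\begin{proof}
Absorb the phases of $\Lambda$ into $X$. For each $Y$ fix a representation and a permutation $\sigma$ that lists the entries of $\Lambda$ in decreasing order $\lambda_1\ge\dots\ge\lambda_D\ge\lambda_{D+1}:=0$. Let $G$ be a copy of $E$, and let $\gamma_{bj}$ be independent real standard Gaussians, independent of $G$. Consider the process
\[
\Theta(Y)=\sum_{b=1}^D\re\ip{G_b}{Y_{\sigma(b)}}+\sum_{b=1}^D\gamma_{b,\sigma(b)}\|Y_{\sigma(b)}\|_2 .
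\]
Take $Y$ and $Y'$ with permutations $\sigma$ and $\sigma'$, and let $I=\{b:\sigma(b)=\sigma'(b)\}$. The two permutations map the complement of $I$ onto the same set. Hence
\begin{align*}
\E\big(\re\ip E{Y-Y'}\big)^2&=\tfrac12\|Y-Y'\|_F^2\\
&\le\tfrac12\sum_{b\in I}\|Y_{\sigma(b)}-Y'_{\sigma'(b)}\|_2^2+\sum_{b\notin I}\big(\|Y_{\sigma(b)}\|_2^2+\|Y'_{\sigma'(b)}\|_2^2\big)\\
&\le\E\big(\Theta(Y)-\Theta(Y')\big)^2 .
\end{align*}
By Sudakov--Fernique it suffices to bound $\E\sup\Theta$. The second sum in $\Theta$ is at most $\max_{b,j}|\gamma_{bj}|/\sqrt{\log D}$, whose expectation is at most $C$.

For the first sum, let $\kappa=\max_s\|[G_1,\dots,G_s]\|/\sqrt{L+s}$. Concentration gives $\Pr(\kappa>2+u)\le\sum_se^{-u^2(L+s)}$, so $\E\kappa\le C$. The terms with $b\le L$ contribute at most $\kappa\sqrt{2L}\,\|Y\|_*$. The others contribute at most $\|[\lambda_bG_b]_{b>L}\|\,\|X\|_*$. Summation by parts gives
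\[
\|[\lambda_bG_b]_{b>L}\|^2
=\Big\|\sum_{s>L}(\lambda_s^2-\lambda_{s+1}^2)\sum_{L<b\le s}G_bG_b^*\Big\|
\le2\kappa^2\sum_{s\ge1}s(\lambda_s^2-\lambda_{s+1}^2)=2\kappa^2\|\Lambda\|_F^2 .
\]
The first sum is thus at most $\sqrt2\,\kappa$.
\end{proof}

\subsubsection{The Weighted Lower Bound}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The argument follows the symmetrization and contraction pattern of the small-ball method~\cite{Mendelson}. Put $r=R+\log(2N/\eta)$. To a pair $(H,p)$ attach the polynomial $U=p\,Hf$, of degree $<2N$, and the matrix $Y=\widetilde H\Lambda_p$. The columns of $Y$ are $(2N)^{-1/2}U(\theta_j)$, so the map $U\mapsto Y$ is a linear isometry from the $L^2$ norm to the Frobenius norm. Define
\[
\Phi(H,p)=\sqrt{Nr}\,\|U\|_{L^1}+\sqrt L\,\|\Pi Y\|_*+\sqrt N\,\|p\|_{L^2}\|\Pi H\|_* .
\]
If $\Phi\le1$, Lemma~\ref{lem:MZ} gives
\begin{equation}\label{eq:cols}
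\|Y\|_F\le\sum_j\|Y_j\|_2\le5\sqrt{2N}\,\|U\|_{L^1}\le8/\sqrt r .
\end{equation}

Let $\zeta_m=\re(g_m^*U(\omega_m))$ and
\[
\Xi=\sup_{\Phi\le1}\frac1n\sum_m\big(\E|\zeta_m|-|\zeta_m|\big).
\]
Symmetrization, contraction and the symmetry of the $g_m$ give $\E\Xi\le2\E\sup_{\Phi\le1}\frac1n\sum_m\zeta_m$. By Lemma~\ref{lem:MZ} with $q=2$, the increments of this Gaussian process have variance at most $\frac3{2n}\|Y-Y'\|_F^2$. With $E$ as in Lemma~\ref{lem:gauss} and $D=2N$, Sudakov--Fernique yields
\[
\E\Xi\le2\sqrt{3/n}\;\E\sup_{\Phi\le1}\re\ip EY .
\]

Split $Y=QQ^*Y+\Pi Y$. By \eqref{eq:cols}, the first part contributes at most
\[
8r^{-1/2}\,\E\max_j\|Q^*E_j\|_2\le C .
\]
This is the only step that requires $Q$ to be fixed. The second part is $(\Pi\widetilde H)\Lambda_p$. It lies in $10\mathcal Y$, by \eqref{eq:cols} and the definition of $\Phi$, so it contributes at most $C$ by Lemma~\ref{lem:gauss}. Thus $\E\Xi\le C/\sqrt n$.

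As a function of $(g_m)$, the variable $\Xi$ has Lipschitz constant at most
\[
\sup_{\Phi\le1}\frac1n\Big(\sum_m\|U(\omega_m)\|_2^2\Big)^{1/2}\le8\sqrt{3/(nr)} .
\]
Since $r\ge\log(2/\eta)$, we get $\Xi\le C/\sqrt n$ with probability at least $1-\eta/2$.

Now $\E|\zeta_m|=\|U(\omega_m)\|_2/\sqrt\pi$, and $\Phi$ is homogeneous in $H$. On this event, Lemma~\ref{lem:MZ} and Cauchy--Schwarz show that every pair $(H,p)$ satisfies
\[
\frac{\|U\|_{L^1}}{4\sqrt\pi}-\frac{C}{\sqrt n}\Phi(H,p)\le\frac1n\sum_m|\zeta_m|
\le\Big(\frac1n\sum_m|p(\omega_m)|^2\Big)^{1/2}\|\A(H)\|_2\le\sqrt3\,\|p\|_{L^2}\|\A(H)\|_2 .
\]
When $n\ge CNr$, the first term of $\Phi$ can be absorbed into $\|U\|_{L^1}/(4\sqrt\pi)$. What remains is \eqref{eq:key}.
\end{proof}

\subsection{Lower Bounds on the Network Size}\label{app:lower}

\subsubsection{Proof of Theorem~\ref{thm:lower}}

For a real subspace $\Lc$ of matrices, let $s(\Lc)$ be the minimum of $\|\A(H)\|_2$ over $H\in\Lc$ with $\|H\|_F=1$. We claim that if $\Sc(R,\mu)$ contains a ball of $\Lc$, then
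\begin{equation}\label{eq:reduce}
\Pr\{s(\Lc)\le1/(2\Gamma)\}\le1/5 .
\end{equation}
Fix a network for which a unit $H\in\Lc$ has $\|\A(H)\|_2\le1/(2\Gamma)$. The decoder cannot succeed on both $S$ and $S+3\Gamma\epsilon H$, because the midpoint of their states is an admissible observation for each. The set of successes in the ball is therefore disjoint from one of its translates by a vector of length $3\Gamma\epsilon$. It fills at most a fraction $1/2+o(1)$ of the ball as $\epsilon\to0$, uniformly in the network. Averaging over the ball and the network gives $9/10\le1-\frac12\Pr\{s(\Lc)\le1/(2\Gamma)\}$, which is \eqref{eq:reduce}.

We also need signals concentrated near one frequency. Let
\[
F_\ell(u)=\ell^{-1}\Big|\sum_{k<\ell}e^{iku}\Big|^2
\]
be the Fej\'er kernel. It has mean one and is at most $\psi(u):=\min\{\ell,\pi^2/(\ell u^2)\}$ for $|u|\le\pi$. Let $h$ be the convolution of two all-one sequences of length $\ell$. It has length $2\ell-1$, and $\|h\|_2^2\ge\ell^3/2$. Take the real or the imaginary part of $(h_ke^{-ik\theta})_k$, whichever has the larger norm, and normalize it to a unit vector $h_\theta$. Its transform satisfies
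\begin{equation}\label{eq:window}
|h_\theta^Tf(\omega)|\le\ell^{-1/2}\big(F_\ell(\omega-\theta)+F_\ell(\omega+\theta)\big).
\end{equation}

\emph{The term $RN$.} Fix $Q$ and let $\Lc_0=\{QG:G\in\R^{R\times N}\}$. The matrix $Q[I_R\ 0]$ has rank $R$ and coherence $1<\mu$, so a ball of $\Lc_0$ around it lies in $\Sc(R,\mu)$. By \eqref{eq:reduce}, $M\ge\dim\Lc_0=RN$.

\emph{The term $\mu^2RL$.} Take $\ell=\lfloor(\mu^2+1)/2\rfloor\ge\mu^2/3$. Since $R(2\ell-1)\le N$, we can form $V_\theta\in\R^{N\times R}$ from $R$ disjoint translates of $h_\theta$. Then $\|V_\theta^*f\|_2^2=R|h_\theta^Tf|^2\le R(2\ell-1)\le\mu^2R$. So the $RL$-dimensional space $\Lc_\theta=\{BV_\theta^*:B\in\R^{L\times R}\}$ lies in $\Sc(R,\mu)$.

The $m$th coordinate of $\A$ is a real-linear map on $\Lc_\theta$ of rank at most two, with Frobenius norm $\sqrt{R/n}\,\|g_m\|_2|h_\theta^Tf(\omega_m)|$. The triangle inequality for the nuclear norm of $\A$ restricted to $\Lc_\theta$ gives
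\[
RL\,s(\Lc_\theta)\le\sqrt{2R/n}\,\sum_m\|g_m\|_2\,|h_\theta^Tf(\omega_m)| .
\]
Average over a uniform $\theta$ using \eqref{eq:window}, and then over the network. This gives
\begin{equation}\label{eq:avg}
\E\,s(\Lc_\theta)\le2\sqrt{M/(RL\ell)} .
\end{equation}
By \eqref{eq:reduce} the left side is at least $2/(5\Gamma)$. Hence $M\ge\mu^2RL/(75\Gamma^2)$.

So far the only property of $Z$ that we have used is $\E\|Z\|_F^2\le L$. Note also that \eqref{eq:avg} with $R=1$ and $\ell=\lceil N/2\rceil$ produces, with probability at least $1/2$, a network-dependent unit matrix $qh_\theta^T$ whose image has norm at most $C\sqrt{M/(NL)}$. A small multiple of it is a difference of two members of $\Sc(R,\mu)$, as in the previous step. This proves the remark that follows Theorem~\ref{thm:lower} about all column spaces.

\emph{The term $N\log N$.} Put $k=6000\Gamma^2$. If $N<16k^2$, then $\log N\le C\log(2\Gamma)$ and the bound $M\ge N$ suffices. Assume that $N\ge16k^2$, and suppose for a contradiction that
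\begin{equation}\label{eq:contra}
16k\,n\log(2k^2)\le N\log N .
\end{equation}
Condition on $W$, and choose the frequencies in $[0,\pi]$. Let $\ell=\lceil N/2\rceil$, and let $q$ be the first column of $Q$. The variables $\chi_m=|g_m^*q|^2$ are independent standard exponentials. For $\theta\in[0,\pi]$, inequality \eqref{eq:window} gives
\[
s(\Lc_0)^2\le\|\A(qh_\theta^T)\|_2^2\le\frac4n\sum_m\chi_m\psi(\omega_m-\theta).
\]

Divide $[0,\pi]$ into $J=\lfloor N/k\rfloor\ge N/(2k)$ equal intervals $I_i$ with centers $c_i$. For every $\omega\in[0,\pi]$,
\[
\sum_{i:\,\omega\notin I_i}\psi(\omega-c_i)\le\frac{2J^2}{\ell}\sum_{d\ge1}\frac1{(d-1/2)^2}\le\frac{20J}k .
\]
By Markov's inequality, at least $J/2$ intervals are \emph{good}, in the sense that
\[
\#\{m:\omega_m\in I_i\}\le\frac{8kn}N,\qquad
\frac1n\sum_{\omega_m\notin I_i}\psi(\omega_m-c_i)\le\frac{80}k .
\]
Let $\mathcal E_i$ be the event that $\chi_m\le k^{-2}$ whenever $\omega_m\in I_i$. These events are independent. For good $i$, \eqref{eq:contra} gives $\Pr(\mathcal E_i)\ge(2k^2)^{-8kn/N}\ge N^{-1/2}$. So one of the good events occurs with probability at least $1-e^{-\sqrt N/(4k)}>1/2$.

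Condition on $i$ being the first good index for which $\mathcal E_i$ occurs. The frequencies inside $I_i$ contribute at most $8/k$ to $\frac1n\sum_m\chi_m\psi(\omega_m-c_i)$. Every other $\chi_m$ has conditional mean at most two, since its interval is conditioned, if at all, on an event of probability at least $1/2$. The other frequencies therefore contribute at most $320/k$ with conditional probability at least $1/2$. Altogether
\[
s(\Lc_0)^2\le1312/k<1/(4\Gamma^2)
\]
with probability at least $1/4$, contrary to \eqref{eq:reduce}. So \eqref{eq:contra} fails, and $M\ge cN\log N/(\Gamma^2\log(2\Gamma))$. Adding the three bounds proves the theorem.\qed

\subsubsection{Proof of Proposition~\ref{prop:sparselow}}

We transfer the following result to the network~\cite[Theorem 3.1]{BLLMR}. Let $d$ and $K$ be powers of two with $\min(K,d/K)\ge(\log_2d)^{12}$. Keep each row of the $d\times d$ Walsh matrix independently with probability at most $c(K/d)\log K\log(d/K)$. Then with probability $1-o(1)$ the retained rows annihilate a nonzero real $K$-sparse vector.

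Let $d$ be the largest power of two with $d^{21}\le N$. Divide $[0,\pi]$ into $d$ equal cells. Let $w_0,\dots,w_{d-1}$ be the even functions on the circle whose values on these cells are the columns of the $\pm1$ Walsh matrix. The functions
\[
\phi_j(\omega)=w_j(\omega)e^{id^7\sin\omega}
\]
are orthonormal and unimodular, and have real Fourier coefficients. Van der Corput's lemma~\cite[Chapter VIII]{Stein} bounds $|\int_Ie^{i\varphi}|$ by $C\lambda^{-1/k}$ when $|\varphi^{(k)}|\ge\lambda$ on the interval $I$ and $k\in\{2,3\}$. Applied on $O(d)$ intervals, it shows that all these coefficients are $O(d\cdot d^{-7/3})=O(d^{-4/3})$.

Each $\phi_j$ has total variation $O(d^7)$, so its $k$th coefficient is $O(d^7/|k|)$. Its Fej\'er mean of order $d^{20}$ is therefore within $O(d^{-3})$ of it in $L^2$, and is bounded by one. The Gram matrix of these means is real and equals $I+O(d^{-2})$ in the maximum row sum norm. The same is true of its inverse square root. Applying that inverse square root gives orthonormal trigonometric polynomials $\widehat u_j$ with real coefficients. For large $d$, these coefficients are at most $1/d$ in modulus, and
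\[
\sup_\omega|\widehat u_j(\omega)|\le2,\qquad\|\widehat u_j-\phi_j\|_{L^2}=O(d^{-2}).
\]

Shift all the coefficient sequences by a common amount to obtain vectors $u_j\in\R^N$ that vanish in the first $d$ coordinates. With $e_0,\dots,e_{N-1}$ the coordinate vectors, the matrix
\[
\Psi=I-\sum_{j<d}(u_j-e_j)(u_j-e_j)^T
\]
is a reflection. Its first $d$ columns are the $u_j$. For $k\ge d$ its $k$th column is $e_k-\sum_ju_j[k](u_j-e_j)$, whose transform is bounded by $1+3$. Thus $\mu_\Psi\le4$.

Each $\omega_m$, taken up to sign, selects a uniform row of the Walsh matrix. Let $M_0=cK\log K\log N\ge M$. With probability $1-o(1)$, the $n$ selections are the first $n$ of a Poisson number of selections with mean $M_0$. The latter keep each row independently with probability at most $M_0/d$. Since $\log(d/K)$ is comparable to $\log N$, the quoted result gives a $K$-sparse unit vector $\alpha\in\R^d$ with $\sum_j\alpha_j\phi_j(\omega_m)=0$ for all $m$. By Cauchy--Schwarz,
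\[
\Big\|\A\Big(\sum_{j<d}\alpha_ju_j^T\Big)\Big\|_2^2\le\frac1n\sum_m|g_m|^2\sum_{j<d}|\widehat u_j(\omega_m)-\phi_j(\omega_m)|^2 .
\]
The right side does not depend on $\alpha$ and has expectation $O(d^{-3})$. Markov's inequality completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{ARR} A. Ahmed, B. Recht and J. Romberg. Blind deconvolution using convex programming. \emph{IEEE Trans. Inf. Theory} 60, 2014.
\bibitem{AR} A. Ahmed and J. Romberg. Compressive multiplexing of correlated signals. \emph{IEEE Trans. Inf. Theory} 61, 2015.
\bibitem{BLLMR} J. B{\l}asiok, P. Lopatto, K. Luh, J. Marcinek and S. Rao. An improved lower bound for sparse reconstruction from subsampled Walsh matrices. \emph{Discrete Analysis} 2023:3.
\bibitem{BDJR} S. Brugiapaglia, S. Dirksen, H. C. Jung and H. Rauhut. Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. arXiv:2005.06994.
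\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.
\bibitem{Candes} E. J. Cand\`es. The restricted isometry property and its implications for compressed sensing. \emph{C. R. Math.} 346, 2008.
\bibitem{CYapR} A. S. Charles, H. L. Yap and C. J. Rozell. Short-term memory capacity in networks via the restricted isometry property. \emph{Neural Computation} 26, 2014.
\bibitem{CYR} A. S. Charles, D. Yin and C. J. Rozell. Distributed sequence memory of multidimensional inputs in recurrent networks. arXiv:1605.08346, 2016.
\bibitem{CFWY} Y. Chen, J. Fan, B. Wang and Y. Yan. Convex and nonconvex optimization are both minimax-optimal for noisy blind deconvolution under random designs. \emph{J. Amer. Statist. Assoc.} 118, 2023.
\bibitem{GS} S. Ganguli and H. Sompolinsky. Short-term memory in neuronal networks through dynamical compressed sensing. \emph{NIPS}, 2010.
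\bibitem{Hariri} E. Hariri. Optimal matrix completion. arXiv:2611.40571, 2026.
\bibitem{HR} I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier matrices. In \emph{Geometric Aspects of Functional Analysis}, Springer, 2017.
\bibitem{Jaeger} H. Jaeger. Short term memory in echo state networks. GMD Report 152, 2002.
\bibitem{JKS} P. Jung, F. Krahmer and D. St\"oger. Blind demixing and deconvolution at near-optimal rate. \emph{IEEE Trans. Inf. Theory} 64, 2018.
\bibitem{KKS} J. Kostin, F. Krahmer and D. St\"oger. How robust is randomized blind deconvolution via nuclear norm minimization against adversarial noise? arXiv:2303.10030.
\bibitem{KS} F. Krahmer and D. St\"oger. On the convex geometry of blind deconvolution and matrix completion. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
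\bibitem{LSJR} K. Lee, R. S. Srinivasa, M. Junge and J. Romberg. Approximately low-rank recovery from noisy and local measurements by convex program. arXiv:2110.15205.
\bibitem{Mendelson} S. Mendelson. Learning without concentration. \emph{J. ACM} 62, 2015.
\bibitem{RV} M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61, 2008.
\bibitem{Stein} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{Vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WLS} O. L. White, D. D. Lee and H. Sompolinsky. Short-term memory in orthogonal neural networks. \emph{Phys. Rev. Lett.} 92, 2004.
\bibitem{Yan} H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu and B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894, 2026.
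\bibitem{Zygmund} A. Zygmund. \emph{Trigonometric Series}, third edition. Cambridge University Press, 2002.
\end{thebibliography}

\end{document}
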